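\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Minimum speed and exact smoothness of travelling waves\\
in a nonlinear diffusion-reaction model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the travelling waves of a logistic invasion model in which isolated
and grouped agents have diffusivities $D_i$ and $D_g$. Li, van Heijster,
Marangell and Simpson showed that the minimum wave speed is the linear speed
$c^*$ if $D_i>4D_g$, when the nonlinear diffusivity changes sign. We
characterise the minimum speed for every ratio $D_g/D_i$ by the signs in an
explicit recursion, and prove that it equals $c^*$ if and only if
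$D_g/D_i\le\kappa=1.58130\ldots$. We also find the exact number of continuous
derivatives of every wave. When the diffusivity changes sign twice, each wave
is of class $C^{32}$, some are not of class $C^{33}$, and none is of class
$C^\infty$.
\end{abstract}

\section{Introduction}

Cells at the edge of an invading population often move differently from cells
in its bulk. \citet{johnston} built this difference into a lattice model whose
agents are either isolated or grouped. If both kinds of agent proliferate at
rate $\lambda>0$ and neither dies, the continuum limit for the density
$U(x,t)$ is
\begin{equation}\label{pde}
\frac{\partial U}{\partial t}
=\frac{\partial}{\partial x}\left(D(U)\frac{\partial U}{\partial x}\right)+R(U),
\end{equation}
with
\begin{equation}\label{DR}
D(U)=D_i(1-4U+3U^2)+D_g(4U-3U^2),\qquad R(U)=\lambda U(1-U).
\end{equation}
Throughout, $D_i>0$ and $D_g\ge0$. The function $D$ is positive on $[0,1]$ if
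$D_g>D_i/4$. Otherwise it vanishes at
\begin{equation}\label{ab}
\alpha=\frac23-\frac{\sqrt k}{12},\qquad \beta=\frac23+\frac{\sqrt k}{12},
\qquad\text{where}\quad k=\frac{16(D_i-4D_g)}{D_i-D_g},
\end{equation}
and is negative in between.

By a \emph{wave} with speed $c>0$ we mean a nonincreasing profile
$u\in C^1(\mathbb R)$ in the variable $z=x-ct$, with
$D(u)u'\in C^1(\mathbb R)$, such that
\begin{equation}\label{ode}
(D(u)u')'+cu'+R(u)=0,\qquad u(-\infty)=1,\qquad u(+\infty)=0.
\end{equation}
The main theorem of \citet{li} states that, for $D_i>4D_g$, there are smooth
waves for all
\[
c\ge c^*:=2\sqrt{\lambda D_i}.
\]
Existence for general sign-changing diffusivities goes back to \citet{maini}
and \citet{ferracuti}. \citet{berti} also allow convection. They prove that the
admissible speeds form a half-line, estimate its endpoint, prove uniqueness,
and compute the first derivative of the profile at the zeros of $D$.

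Two questions remain. The first, raised in \cite[Section~4.2]{li}, is the
minimum speed when $D_i<4D_g$. The bounds given there, which agree with those
of \citet{malaguti}, coincide only for $D_g\le\frac54D_i$. Comparison with the
cubic nonlinearity of \citet{hadeler} shows that the minimum speed is $c^*$ up
to $D_g=\frac32D_i$. General tools include variational principles
\cite{hadeler,benguria96}, sufficient conditions for linear selection
\cite{weinberger}, and results on the transition to nonlinear selection in
monotone families \cite{wu}. For affine $D$ the transition is explicit
\cite{stokes}, but to our knowledge it has not been located for \eqref{DR}.

The second question is how smooth the waves are. In \cite{li} the word
``smooth'' distinguishes them from shock-fronted waves, and the passage through
$\alpha$ and $\beta$ is referred to canard theory. Derivatives of higher order
at these points are not considered there or in \cite{berti}.

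We answer both questions for all parameter values. Write
$f:=DR=f_1u+f_2u^2+f_3u^3+f_4u^4$, so that
\[
f_1=\lambda D_i,\quad f_2=\lambda(4D_g-5D_i),\quad
f_3=-7\lambda(D_g-D_i),\quad f_4=3\lambda(D_g-D_i),
\]
and set $f_n=0$ for $n>4$. For $c\ge c^*$, define
$w_1=\mu:=\frac12\bigl(c+\sqrt{c^2-4f_1}\bigr)$ and, for $n\ge2$,
\begin{equation}\label{rec}
\bigl((n+1)\mu-c\bigr)w_n=-f_n-\frac{n+1}2\sum_{j=2}^{n-1}w_jw_{n+1-j},
\qquad S_n:=w_1+\dots+w_n.
\end{equation}
The factor $(n+1)\mu-c$ is positive because $c\le2\mu$.

\begin{theorem}\label{T:speed}
There is a speed $\hat c\ge c^*$ such that \eqref{pde} with \eqref{DR} has a
wave with speed $c$ if and only if $c\ge\hat c$. The wave is unique up to
translation. Moreover:
\begin{enumerate}
\item[(i)] There is an absolute constant $\kappa$, with
$1.58130\le\kappa<1.58131$, such that $\hat c=c^*$ if and only if
$D_g\le\kappa D_i$.
\item[(ii)] If $D_g>D_i$ and $c\ge c^*$, then $c<\hat c$ if and only if
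\begin{equation}\label{P}
S_2,\dots,S_{N-1}<0\quad\text{and}\quad w_N<0\qquad\text{for some }N\ge3.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T:reg}
Let $u$ be the wave with speed $c\ge\hat c$.
\begin{enumerate}
\item[(i)] If $D_g>D_i/4$ or $D_g=0$, then $u$ is analytic.
\item[(ii)] If $D_g=D_i/4$, then $u$ is of class $C^\infty$ but is not analytic.
\item[(iii)] If $0<D_g<D_i/4$ and $n\in\mathbb N$, then $u\in C^n(\mathbb R)$
if and only if
\[
n<\rho:=\frac{c+\sqrt{c^2-4D'(\beta)R(\beta)}}{c-\sqrt{c^2-4D'(\beta)R(\beta)}}.
\]
In particular, $u$ is never of class $C^\infty$. It is always of class
$C^{32}$, and $32$ cannot be replaced by $33$.
\end{enumerate}
\end{theorem}

The number $\rho$ is the ratio of the eigenvalues at the node $(\beta,0)$ of
the desingularised system of \cite{li}. It is classical that a typical orbit
has only finite smoothness at a node. The wave, however, reaches this node
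along two particular saddle separatrices, and for some parameters these might
join analytically. Near a generic saddle-node bifurcation, the mismatch between
a separatrix and the analytic manifold of the node is described by
\citet{rousseau}; see also \citet{kristiansen}. The main point of
Theorem~\ref{T:reg} is that here no parameter value is exceptional, however far
it is from the bifurcation. This needs a global argument.

In Section~\ref{S:exist} we prove Theorem~\ref{T:speed}, using truncated power
series as barriers. In Section~\ref{S:reg} we prove Theorem~\ref{T:reg} by
continuing the two separatrices to complex densities and showing that they
behave differently at infinity. Section~\ref{S:sum} gives examples and open
problems.

\begin{remark}
Both theorems concern solutions of \eqref{ode}. They do not use the initial
value problem for \eqref{pde}, which is backward parabolic where $D<0$.
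\end{remark}

\section{Existence and the minimum wave speed}\label{S:exist}

\subsection{Reduction to a first-order equation}

We start with the standard reduction used in \cite{hadeler,malaguti,berti}.
A wave has $u'<0$ wherever $0<u<1$. Indeed, suppose that $u'=0$ at such a
point. If $D(u)\ne0$ there, then $u''=-R/D\ne0$, contradicting monotonicity.
If $D(u)=0$, then $(D(u)u')'=0$, contradicting $R(u)>0$.

Hence $w:=-D(u)u'$ is a $C^1$ function of $u\in(0,1)$, and \eqref{ode} gives
\begin{equation}\label{abel}
w(c-w')=f,\qquad w'<c,\qquad w(0+)=w(1-)=0.
\end{equation}
The two limits exist because $w-cu$ is monotone. They vanish because $u'\to0$
along sequences tending to the ends of the interval $\{z:0<u(z)<1\}$. The
profile is recovered from
\begin{equation}\label{profile}
\frac{du}{dz}=-\frac{R(u)}{c-w'(u)}.
\end{equation}
Conversely, if $w$ solves \eqref{abel} and $c-w'$ is bounded away from zero,
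then \eqref{profile} defines a wave with $0<u<1$ on all of $\mathbb R$.

\begin{lemma}\label{L:nec}
Problem \eqref{abel} has at most one solution. If it has one, then $c\ge c^*$
and $L:=\limsup_{u\to0}w(u)/u\le\mu$.
\end{lemma}

\begin{proof}
Between consecutive zeros of $f$, two solutions $w,\tilde w$ have the sign of
$f$, and $d=w-\tilde w$ satisfies $d'=fd/(w\tilde w)$. So $|d|$ is monotone. It
vanishes at both ends, and hence $d=0$.

Near $0$ we have $0<w\le cu$. Thus $0\le L\le c$ and
$L\le\limsup_{u\to0}w'=c-f_1/L$. It follows that $L>0$ and $L^2-cL+f_1\le0$.
\end{proof}

To remove the singularities we use the variables $m$ and $\tau$ given by
\[
m:=\frac c2-w',\qquad \frac{du}{d\tau}=f(u).
\]
Differentiating $w\,(m+c/2)=f$ gives
\begin{equation}\label{m}
\frac{dm}{d\tau}=G(u,m):=\Bigl(m+\frac c2\Bigr)\bigl(m^2-Q(u)\bigr),
\qquad Q:=\frac{c^2}4-f'.
\end{equation}
Conversely, a solution $m\not\equiv-c/2$ of \eqref{m} never takes the value
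$-c/2$, and $w:=f/(m+c/2)$ then satisfies $w'=c/2-m$, so that $w(c-w')=f$.

\subsection{The case $D_g\le D_i$}

Existence in this range is essentially known \cite{li,berti,malaguti}. We give
a short proof, since we shall need the sign of $m$.

\begin{lemma}\label{L:real}
If $D_g\le D_i$ and $c\ge c^*$, then a wave exists, and $m$ is continuous and
positive on $(0,1]$.
\end{lemma}

\begin{proof}
For $u>0$,
\[
Q(u)\ge f'(0)-f'(u)=\lambda u\bigl[2D_g+(D_i-D_g)(12u^2-21u+10)\bigr]>0.
\]
Fix $M>\max_{[0,1]}\sqrt Q$. An interval between consecutive zeros of $f$ in
$[0,1]$ is parametrised by $\tau\in\mathbb R$, and $[0,M]$ is backward
invariant for \eqref{m}. A subsequence of the solutions that vanish at
$\tau=1,2,\dots$ therefore converges to a solution $m:\mathbb R\to[0,M]$. It is
positive, because $m=0$ implies $dm/d\tau<0$.

Let $u\to\gamma$ as $\tau\to+\infty$ or $\tau\to-\infty$, and let
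$\varepsilon>0$. For large $|\tau|$ and $|m-\sqrt{Q(\gamma)}|\ge\varepsilon$,
the derivative $dm/d\tau$ has the sign of $m-\sqrt{Q(\gamma)}$ and is bounded
away from zero. Since $m$ stays in $[0,M]$, this forces
$m\to\sqrt{Q(\gamma)}$. So the solutions on the different intervals join
continuously. Then $w=f/(m+c/2)$ is a $C^1$ solution of \eqref{abel} with
$c-w'\ge c/2$.
\end{proof}

\subsection{The case $D_g>D_i$}

Now $f>0$ on $(0,1)$ and $f_4>0$. Let $c\ge c^*$ and put
$\mathcal E[W]:=W(c-W')-f$. The first part of the next lemma is the comparison
principle of \citet{hadeler}.

\begin{lemma}\label{L:bar}
(i) If $W\in C^1(0,1)$ is positive, $W(0+)=0$ and $\mathcal E[W]\ge0$, then a
wave with speed $c$ exists.

(ii) If $W$ is a polynomial with $W(0)=0$, $W'(0)=\mu$, $W(1)<0$ and
$\mathcal E[W]\le0$ on $(0,1)$, then no wave with speed $c$ exists.
\end{lemma}

\begin{proof}
(i) Solve $w'=c-f/w$ backwards from $w(1)=\varepsilon>0$. We have
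$(w^2)'\ge-2f$, and $w'\le-c$ wherever $w\le f/(2c)$. So these solutions exist
on $(0,1]$ and, on compact subsets of $(0,1)$, have a positive lower bound
independent of $\varepsilon$. As $\varepsilon\to0$ they decrease to a positive
solution $w$ with $w^2\le2\int_u^1f$.

The difference $d=w-W$ satisfies $d'\ge fd/(wW)$. If $d$ were positive
somewhere, it would increase from there on, contradicting $w(1-)=0$. Hence
$w\le W$ and $w(0+)=0$. Finally, $w\le cu$ and $w=\mathcal O(1-u)$, so
$c-w'=f/w$ is bounded away from zero.

(ii) Suppose that $w$ solves \eqref{abel}, and let $u_0<1$ be the first
positive zero of $W$. On $(0,u_0)$ we have $d'\le fd/(wW)$, and $d>0$ near
$u_0$. Hence $d>0$ on $(0,u_0)$. As $f_1\le\mu^2$, we obtain
$d'/d\le f/W^2\le1/u+\mathcal O(1)$ near $0$. Integration gives
$\liminf_{u\to0}d/u>0$, so $L>\mu$. This contradicts Lemma~\ref{L:nec}.
\end{proof}

The series $\sum w_nu^n$ is the formal solution of $\mathcal E[W]=0$ with slope
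$\mu$. Expansions at the origin have been used before to study speed selection,
for instance by \citet{benguria94}. For the present $f$, their signs single out
a truncation that is a barrier.

\begin{lemma}\label{L:test}
A wave with speed $c$ exists if and only if \eqref{P} fails.
\end{lemma}

\begin{proof}
If $W=\mu u+\sum_{n\ge2}a_nu^n$, then $\mathcal E[W]=\sum_{n\ge2}e_nu^n$, where
\[
e_n=-\bigl((n+1)\mu-c\bigr)a_n-f_n-\frac{n+1}2\sum_{j=2}^{n-1}a_ja_{n+1-j}.
\]
In this sum $a_2$ is multiplied only by $a_{n-1}$, and $f_n\ge0$ for $n\ge4$.
Therefore
\begin{equation}\label{sign}
e_n\le0\qquad\text{if } n\ge4,\quad a_{n-1}=0\quad\text{and}\quad
a_j\ge0\text{ for all }j\ge3.
\end{equation}

Suppose that \eqref{P} holds, and take $N$ minimal, so that $w_j\ge0$ for
$3\le j<N$. For $W=\sum_{n<N}w_nu^n$ we have $e_n=0$ for $n<N$, and
$e_N=((N+1)\mu-c)w_N<0$. By \eqref{sign}, $e_n\le0$ for $n>N$. Since
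$W(1)=S_{N-1}<0$, Lemma~\ref{L:bar}(ii) applies.

Suppose next that \eqref{P} fails and that $S_N\ge0$ for some $N\ge2$. Take $N$
minimal. Then $w_j\ge0$ for $3\le j\le N$. Put
\[
W=\sum_{n<N}w_nu^n-S_{N-1}u^N.
\]
Now $e_n=0$ for $n<N$, $e_N=((N+1)\mu-c)S_N\ge0$, and $e_n\le0$ for $n\ge N+2$
by \eqref{sign}. Hence $\mathcal E[W]/u^{N+1}$ is nonincreasing on $(0,1]$. It
vanishes at $u=1$ because $W(1)=f(1)=0$, so $\mathcal E[W]\ge0$. In particular
$W(c-W')\ge f>0$ on $(0,1)$, so $W$ has no zero there, and
Lemma~\ref{L:bar}(i) applies.

Finally, suppose that \eqref{P} fails and that $S_n<0$ for all $n\ge2$. Then
$w_n\ge0$ for all $n\ge3$, and $W=\sum w_nu^n$ converges on $[0,1]$. It
satisfies $\mathcal E[W]=0$ on $(0,1)$ and is positive there, as before. Again
Lemma~\ref{L:bar}(i) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:speed}]
Lemma~\ref{L:nec} gives uniqueness and excludes $c<c^*$, and
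Lemma~\ref{L:real} settles the case $D_g\le D_i$. Let $D_g>D_i$. For large $c$,
$W=cu/2$ satisfies the hypotheses of Lemma~\ref{L:bar}(i). Since $f$ increases
with $D_g$, a solution of \eqref{abel} satisfies those hypotheses for every
larger $c$ and every smaller $D_g>D_i$. Also, \eqref{P} is an open condition on
$(c,D_g)$. So the admissible speeds form a closed half-line $[\hat c,\infty)$,
and (ii) follows from Lemma~\ref{L:test}.

Dividing $w$ and $c$ by $\sqrt{\lambda D_i}$ shows that $\hat c/c^*$ depends
only on $D_g/D_i$. By the preceding paragraph, the ratios for which
$\hat c=c^*$ form a closed interval containing $[0,1]$. To locate its right
endpoint $\kappa$, take $\lambda D_i=1$, $c=2$ and $\mu=1$. The recursion
\eqref{rec} gives the following rational numbers, shown to six decimal places.
\begin{center}
\begin{tabular}{c|rr}
$D_g/D_i$ & $1.58130$ & $1.58131$\\ \hline
$w_2$ & $-1.325200$ & $-1.325240$\\
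$w_3$ & $0.278395$ & $0.278324$\\
$w_4$ & $0.033582$ & $0.033433$\\
$w_5$ & $0.008626$ & $0.008363$\\
$w_6$ & $0.002915$ & $0.002488$\\
$w_7$ & $0.001197$ & $0.000548$\\
$w_8$ & $0.000623$ & $-0.000316$\\ \hline
$S_7$ & $-0.000486$ & $-0.002084$\\
$S_8$ & $0.000137$ & $-0.002400$
\end{tabular}
\end{center}
Thus \eqref{P} fails for the first ratio and holds, with $N=8$, for the second.
This proves (i).
\end{proof}

\section{Regularity analysis}\label{S:reg}

If $D_g>D_i/4$, then \eqref{ode} is a regular analytic equation and $u$ is
analytic. From now on $D_g\le D_i/4$. By \eqref{profile} and
Lemma~\ref{L:real}, $u:\mathbb R\to(0,1)$ is a diffeomorphism with
$u'=-R(u)/(m(u)+c/2)$. Hence $u\in C^{n+1}(\mathbb R)$ if and only if
$m\in C^n(0,1)$, and $u$ is analytic if and only if $m$ is. The function $m$
solves $fm'=G(u,m)$, so it is analytic away from the zeros of $f$.

\subsection{Local analysis at the zeros of $f$}

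\begin{lemma}\label{L:loc}
(i) The function $m$ is analytic at each zero $\gamma\in(0,1]$ of $f$ with
$f'(\gamma)<0$.

(ii) Let $0<D_g<D_i/4$. Then $m$ is $C^n$ near $\beta$ for every integer
$0\le n<\rho-1$. If it is $C^n$ near $\beta$ for an integer $n\ge\rho-1$, then
it is analytic at $\beta$.

(iii) If $D_g=D_i/4$, then $m$ is $C^\infty$ near $\beta=2/3$.
\end{lemma}

\begin{proof}
At a zero $\gamma\in(0,1]$ of $f$ we have $m(\gamma)^2=Q(\gamma)$ and
$\partial_mG=2m(m+c/2)>0$. Put $s=u-\gamma$ and $y=m-m(\gamma)$. If the zero is
simple, then
\[
sy'=\Phi(s,y),\qquad \Phi(0,0)=0,\qquad
\ell:=\partial_y\Phi(0,0)=\frac{\partial_mG}{f'(\gamma)}
=\frac{2m(\gamma)}{c/2-m(\gamma)},
\]
with $\Phi$ analytic. The Briot--Bouquet theorem \cite[Section~11.1]{hille}
states that such an equation has an analytic solution with $y(0)=0$ whenever
$\ell$ is not a positive integer.

(i) Here $\ell<0$. The difference $d$ between $y$ and the analytic solution
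satisfies $sd'=(\ell+o(1))d$ and tends to $0$ with $s$. Hence $d=0$.

(ii) Here $\ell=\rho-1>0$. Let $n=\lceil\ell\rceil$. Comparing coefficients
gives a polynomial $p$ with $p(0)=0$ and $sp'-\Phi(s,p)=\mathcal O(s^n)$. The
remainder $r=y-p$ satisfies
\[
sr'=a(s,r)\,r+b(s)\,s^n,\qquad a(0,0)=\ell,
\]
with $a$ and $b$ analytic. Gronwall's inequality in the variable $-\log|s|$
gives $r=\mathcal O(|s|^\theta)$ for every $\theta<\ell$. By induction,
$(s\,d/ds)^jr=\mathcal O(|r|+|s|^n)$, so $r^{(j)}=\mathcal O(|s|^{\theta-j})$.
Taking $\theta>n-1$ shows that $y\in C^{n-1}$.

Suppose that $y\in C^n$, and now let $p$ be its Taylor polynomial of degree
$n$. Then the analytic function $sp'-\Phi(s,p)$ is $o(s^n)$, and hence
$\mathcal O(s^{n+1})$. Writing $y=p+s^nr$, we have $r\to0$ and
$sr'=(\ell-n)r+s\Psi(s,r)$ with $\Psi$ analytic. As $\ell-n\le0$, this equation
has an analytic solution vanishing at $0$. Its difference $d$ from $r$
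satisfies $sd'=(\ell-n+\mathcal O(s))d$. On each side of $0$, therefore, either
$d=0$ or $|d|$ is comparable to $|s|^{\ell-n}$. Since $d\to0$, we get $d=0$.

(iii) Now $f$ has a double zero and $\partial_mG>0$. So for every $n\ge1$ there
is a polynomial $p$ with $p(\gamma)=m(\gamma)$ and
$fp'-G(u,p)=\mathcal O(s^n)$. The remainder $r=m-p$ satisfies
$dr/d\tau=a(s,r)r+b(s)s^n$ with $a(0,0)>0$. On both sides of $\gamma$, $|s|$ is
comparable to $1/|\tau|$ and $r\to0$. Variation of constants gives
$r=\mathcal O(|s|^n)$. By induction $(f\,d/ds)^jr=\mathcal O(|s|^n)$, so
$r^{(j)}=\mathcal O(|s|^{n-2j})$. As $n$ is arbitrary, $m$ is $C^\infty$.
\end{proof}

It remains to show that $m$ is not analytic at $\beta$ when $0<D_g\le D_i/4$,
that is, when $0\le k<16$ in \eqref{ab}. We assume this range of $k$ in the
next two subsections.

\subsection{The complex phase plane}\label{SS:plane}

Put $v=12u-7$, and multiply $w$ by $12\nu$ and $c$ by $\nu$, where
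$\nu^2=576/(\lambda(D_i-D_g))$. We keep the names $w,c,f,m,Q$, with primes now
denoting $d/dv$. The equation $w(c-w')=f$ and equation \eqref{m}, in which now
$dv/d\tau=f(v)$, hold with
\begin{gather*}
f(v)=-(v+7)(v-5)\bigl((v-1)^2-k\bigr)=-v^4+Av^2-Bv-C,\\
A=38+k,\qquad B=72-2k,\qquad C=35(k-1).
\end{gather*}
The densities $0,\alpha,\beta,1$ become $-7$, $v_\alpha=1-\sqrt k$,
$v_\beta=1+\sqrt k$ and $5$. The condition $c\ge c^*$ becomes
\begin{equation}\label{cbig}
c^2/4\ge f'(-7)=12(64-k)>576.
\end{equation}

We let $v=x+iy$ range over the closure of the upper half plane $\mathbb H$ (the
variables $x,t$ of \eqref{pde} are no longer needed). Then
\begin{equation}\label{imQ}
\Im Q=4y\,(3x^2-y^2-A/2).
\end{equation}
The hyperbola $3x^2-y^2=A/2$ passes through
\[
v_*=\tfrac72+iy_*,\qquad y_*=\tfrac12\sqrt{71-2k}\in(3,\,4.22).
\]
Let $H$ be its part in $\mathbb H$ with $x\ge7/2$, oriented from $v_*$ to
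infinity, and let $\Delta$ be the closed triangle with vertices $1$, $5$ and
$v_*$. The arc of the hyperbola from $\sqrt{A/6}$ to $v_*$ lies in $\Delta$.
Indeed, it is an increasing concave graph whose slope at $v_*$ is
$21/(2y_*)$, and this exceeds the slope $2y_*/5$ of the left side of $\Delta$.

\begin{lemma}\label{L:geo}
The vector field $dv/d\tau=f(v)$ and the function $Q$ have the following
properties.
\begin{enumerate}
\item[(a)] On $H$, the vector $f$ points to the left of the tangent and makes
an angle $\psi\in(0,\pi/6)$ with it. Moreover, $f'>0$ and
$f'\tan^2\psi<c^2/4$ on $H$.
\item[(b)] On the two sides of $\Delta$ in $\mathbb H$, $f$ points strictly
outwards.
\item[(c)] In $\Delta$ we have $|\Im Q|<c^2/2$ and
$-\Re Q\le\Im Q\le\sqrt3\,\Re Q$.
\item[(d)] No orbit enters the region $\{x<0,\ 3x^2-y^2\ge A\}$. In the band
$\{x<0,\ A/2<3x^2-y^2<A\}$ we have $(\Im Q)^2<c^2\Re Q$.
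\end{enumerate}
\end{lemma}

\begin{proof}
On the curve $3x^2-y^2=b$, direct substitution gives
\begin{equation}\label{fb}
\Re f=8x^4-2Ax^2-Bx+Ab-b^2-C,\qquad \Im f=y\bigl(8x^3+(2A-4b)x-B\bigr).
\end{equation}

(a) The tangent to $H$ has direction $y+3ix$. Put
$E=A^2/4-C\in(204,396]$. By \eqref{fb} with $b=A/2$, we have
$(y-3ix)f=yJ+iI$, where
\[
J=32x^4-2Ax^2-4Bx+E,\qquad I=2Ax^3-3Ex+AB/2.
\]
Since $x\ge7/2$, $38\le A<54$ and $1080<AB/2\le1368$,
\[
0<76x^3-1188x+1080<I<108x^3,\qquad
J>\Bigl(32-\frac{56A+32B}{343}\Bigr)x^4>19x^4.
\]
Also $y^2>3x^2-27$, which gives $y>7x/8$. Hence
$0<\tan\psi=I/(yJ)<13/(2x^2)<1/\sqrt3$. On $H$ we have
$f'=32x^3-4Ax-B\in(0,32x^3)$. So $f'\tan^2\psi<1352/x<576$, and \eqref{cbig}
applies.

(b) On the side from $5$ to $v_*$, where $x\ge7/2$ and $y^2\le71/4$,
\[
\Im\frac{f}{v-5}=-y\,(3x^2-y^2+10x-13-k)<0.
\]
On the other side, $v=1+s(v_*-1)$ with $0<s\le1$, and
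\[
\Im\frac f{v-1}
=y\Bigl(32+k-20s-\bigl(1+\tfrac k2\bigr)s^2+\frac{32k}{|v-1|^2}\Bigr)>0.
\]

(c) By \eqref{imQ}, $|\Im Q|\le4\cdot4.22\cdot56<1152<c^2/2$. Next,
\[
Q=\bigl(c^2/4-f'(-7)\bigr)+4(v+7)(v-v_*)(v-\bar v_*),
\]
and the first term is nonnegative. For $v\in\Delta\setminus\{v_*\}$ we have
$0\le\arg(v+7)<\pi/6$ and
\[
\arg\bigl((v-v_*)(v-\bar v_*)\bigr)
=\arctan\frac{x-7/2}{y_*-y}-\arctan\frac{x-7/2}{y_*+y}.
\]
This difference lies between $0$ and its first term. That term belongs to
$(-\pi/4,\pi/6)$, because $-5/(2y_*)\le(x-7/2)/(y_*-y)\le3/(2y_*)$ in $\Delta$.
So $Q$ lies in the closed sector $-\pi/4\le\arg Q\le\pi/3$.

(d) On $3x^2-y^2=A$, $x<0$, we have $x^2\ge A/3$, and \eqref{fb} gives
\[
-\frac12\frac d{d\tau}(3x^2-y^2)=|x|\,(8Ax^2-2A^2-3C)+AB
\ge|x|\bigl(\tfrac23A^2-3C\bigr)+AB>0.
\]
Here we used that $\frac23A^2-3C$ decreases to $369$ as $k$ increases to $16$.
In the band we have $|x|>5/2$, $4x^2<\frac43(A+y^2)$ and $|\Im Q|\le108y$.
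Therefore
\[
\Re Q=c^2/4+B+|x|\,(12y^2-4x^2+2A)>26y^2.
\]
Since $26c^2>108^2$, the claim follows.
\end{proof}

Next we straighten the flow by means of complex time, as is usual for
polynomial vector fields \cite{branner}. Let
\[
\tau(v)=\int_\infty^v\frac{d\zeta}{f(\zeta)}=:t+ih
\]
on $\overline{\mathbb H}$ with the zeros of $f$ removed. Along an orbit, $h$ is
constant and $t$ grows with unit speed. Since $\tau$ is bounded away from the
zeros of $f$, every half-orbit either converges to a zero or reaches infinity
in finite time. At infinity $\tau\sim1/(3v^3)$. So exactly one orbit in
$\mathbb H$ escapes forwards, in the direction $\arg v=\pi/3$, and exactly one
escapes backwards, in the direction $\arg v=2\pi/3$. Both have $h=0$.

Let $k>0$. Then $-7$ and $v_\beta$ are sources, and $v_\alpha$ and $5$ are
sinks. Near $v_\beta$, the function $\tau-\log(v-v_\beta)/f'(v_\beta)$ is
holomorphic. Hence the orbits in $\overline{\mathbb H}$ that leave $v_\beta$
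are labelled bijectively by $h$ in an interval $[h_1,h_2]$, where $h_1$ and
$h_2$ label the real orbits $(v_\beta,5)$ and $(v_\alpha,v_\beta)$. The labels
of orbits tending to $5$, and those of orbits tending to $v_\alpha$, form two
disjoint, nonempty, relatively open sets. Only $h=0$ can belong to neither.
Thus $h_1<0<h_2$, and the orbit tends to $5$ if $h<0$, to infinity if $h=0$,
and to $v_\alpha$ if $h>0$.

If $k=0$, then $v_\alpha=v_\beta=1$ is a double zero, and
$\tau\sim-1/(32(v-1))$ near it. The orbits leaving it are labelled by
$h\ge h_1$. Those with large $h$ are small loops returning to $1$, and
convergence to $1$ is again an open condition. The same conclusion follows, and
we let $h_2$ be any sufficiently large number.

In both cases $\tau$ has a holomorphic inverse $v(\tau)$ on the slit strip
\[
\mathcal S=\{t+ih:h_1\le h\le h_2\}\setminus[0,\infty).
\]
As $t\to-\infty$, $v\to v_\beta$ uniformly in $h$. As $t\to+\infty$, $v\to5$
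below the slit and $v\to v_\alpha$ above it, uniformly for $h$ bounded away
from $0$. As $\tau\to0$, $v\sim(3\tau)^{-1/3}$ with $-2\pi<\arg\tau<0$.

By Lemma~\ref{L:geo}(a,b), the region to the right of the curve formed by the
segment $[1,v_*]$ and $H$ is backward invariant, and so is $\Delta$. This
region contains neither $-7$ nor the direction $2\pi/3$ at infinity. Hence the
backward orbit of each point of $H$ tends to $v_\beta$, and that of $v_*$ stays
in $\Delta$. Let $\Sigma$ be the union of this last orbit and $H$. Along $H$ we
have $\arg d\tau=-\psi$ and $\tau\to0$. So $\tau(\Sigma)$ is a graph
$h=\eta(t)$, $t<0$, where $\eta$ is first a positive constant and then
decreases strictly to $0$. Set $\eta=0$ for $t\ge0$, and split the strip into
\[
\mathcal S_1=\mathcal S\cap\{h\le\eta(t)\},\qquad
\mathcal S_2=\mathcal S\cap\{h\ge\eta(t)\}.
\]

The map $v(\tau)$ is conformal and injective, so it sends $\mathcal S_1$ to the
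closed right side of $\Sigma$ and $\mathcal S_2$ to the closed left side. Both
$\Sigma$ and the right branch of the hyperbola in $\mathbb H$ lie in
$\Delta\cup H$. Outside $\Delta$, these two curves therefore have the same
right and left sides. From \eqref{imQ} and Lemma~\ref{L:geo}(c,d) we obtain
\begin{align}
&\text{on }\mathcal S_1:\qquad \Im Q\ge0\quad\text{or}\quad v\in\Delta,
\label{S1}\\
&\text{on }\mathcal S_2:\qquad \Im Q\le0\quad\text{or}\quad
(\Im Q)^2<c^2\Re Q. \label{S2}
\end{align}

\subsection{Continuation of the two separatrices}

\begin{lemma}\label{L:inf}
Let $w$ be a holomorphic solution of $w(c-w')=f$ along a ray
$\arg v=\theta\in(0,\pi)$, $|v|\ge r_0$. Then $w$ extends holomorphically to
all large $v\in\mathbb H$, and for one choice of sign
\[
m=\pm\sqrt{5/2}\;v^{3/2}\,(1+o(1))
\qquad\text{uniformly as }v\to\infty\text{ in }\mathbb H.
\]
\end{lemma}

\begin{proof}
Let $F'=f$, so that $(w^2+2F)'=2cw$. The maximum $M(r)$ of $|w|$ on the ray up
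to $|v|=r$ satisfies $M^2\le2crM+\mathcal O(r^5)$. Hence
$M=\mathcal O(r^{5/2})$, and
$w^2=\frac25v^5+\mathcal O(|v|^{7/2})$ on the ray.

Now continue $w$ along the semicircle $|v|=r$. As long as $|w|\le r^{5/2}$, the
quantity $w^2+2F$ changes by $\mathcal O(r^{7/2})$. For large $r$, therefore,
$|w|$ reaches neither $0$ nor $r^{5/2}$, and the estimate for $w^2$ holds on
the whole semicircle. Finally, $m=f/w-c/2$.
\end{proof}

\begin{lemma}\label{L:main}
The function $m$ is not analytic at $v_\beta$.
\end{lemma}

\begin{proof}
Suppose that it is. By Lemmas~\ref{L:real} and~\ref{L:loc}(i), $m$ is then
holomorphic near $[v_\alpha,5]$ and positive on this interval. So $m(v(\tau))$
is a holomorphic solution of \eqref{m} near both edges of $\mathcal S$ (with
$h_2$ large if $k=0$), and also for $t\ll0$. Its values there lie in both of
the half planes
\[
T_1=\{m:\Re(e^{-i\pi/12}m)>0\},\qquad T_2=\{m:\Re m>0\}.
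\]
Solve \eqref{m} along vertical segments, upwards from the lower edge in
$\mathcal S_1$ and downwards from the upper edge in $\mathcal S_2$. Call the
solutions $m_1$ and $m_2$. A point of $\mathcal S_j$ is \emph{good} if $m_j$
exists and lies in $T_j$ on the closed segment leading to it, and \emph{bad}
otherwise. The good set is relatively open, and $m_j$ is holomorphic on it. All
points with $t\ll0$ are good. For each $\varepsilon>0$, so are all points with
$|h|\ge\varepsilon$ and $t\gg0$. We shall show that every point is good.

\smallskip
\emph{Step 1: blow-up.}
Suppose that $m_j$ first ceases to exist at a point $\tau_0$ of a vertical
segment. Then $q=1/(m_j+c/2)\to0$ there. Equation \eqref{m} can be written as
\[
\frac{d\tau}{dq}=-\frac q{1-cq+f'(v(\tau))q^2},
\]
which is regular at $(q,\tau)=(0,\tau_0)$. Hence
$\tau-\tau_0=-q^2/2-cq^3/3+\mathcal O(q^4)$, that is,
\begin{equation}\label{blow}
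m_j=\pm\frac{i}{\sqrt{2(\tau-\tau_0)}}-\frac c6+o(1).
\end{equation}

\smallskip
\emph{Step 2: $\mathcal S_1$ has no lowest bad point.}
Suppose that $\tau_0$ is a bad point with minimal $h$. Let $\psi$ be the angle
of Lemma~\ref{L:geo}(a) if $v(\tau_0)\in H$, and let $\psi=0$ otherwise. Near
$\tau_0$, each closed subsector of
\[
-\pi<\arg(\tau-\tau_0)<-\psi
\]
consists of good points. If $m_1$ blew up at $\tau_0$, then by \eqref{blow} the
leading term of $\Re(e^{-i\pi/12}m_1)$ would change sign across
$\arg(\tau-\tau_0)=-\pi/6$. This direction is inside the sector, so there is no
blow-up. Thus $m_1$ is holomorphic at $\tau_0$, and
$m_1(\tau_0)=-ise^{i\pi/12}\in\partial T_1$ for some $s\in\mathbb R$.

Let $a=e^{-i\pi/12}\,dm_1/d\tau$ at $\tau_0$. The sector is wider than $\pi/2$
and is mapped into the half plane $T_1$. So $a\ne0$ and
$\pi/2\le\arg a\le\pi/2+\psi$. By \eqref{m}, this says that
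\begin{equation}\label{Z}
Z_1Z_2\ne0,\qquad 0\le\arg(Z_1Z_2)\le\psi,\qquad\text{where}\quad
Z_1=s+\tfrac c2e^{5\pi i/12},\quad Z_2=Q+s^2e^{i\pi/6}.
\end{equation}
Note that $0<\arg Z_1<\pi$. We contradict \eqref{Z} in each of three cases.
\begin{itemize}
\item \emph{$v(\tau_0)\notin H$ and $\Im Q\ge0$.} Here $\psi=0$ and
$0\le\arg Z_2\le\pi$, so $0<\arg Z_1+\arg Z_2<2\pi$.

\item \emph{$v(\tau_0)\notin H$ and $b:=-\Im Q>0$.} Again $\psi=0$. By
\eqref{S1} and Lemma~\ref{L:geo}(c), $\Re Q\ge b$ and $b<c^2/2$. If $s\le0$,
then $\arg Z_1\ge5\pi/12$ and $-\pi/4\le\arg Z_2\le\pi/6$, so the sum of the
arguments lies in $(0,2\pi)$. If $s>0$, then
\begin{align*}
\Im(Z_1Z_2)&=\frac c2\Im\bigl(e^{5\pi i/12}Q\bigr)
+\frac c2s^2\sin\frac{7\pi}{12}-bs+\frac{s^3}2\\
&\ge\frac c{2\sqrt2}(b+s^2)-bs
\ge s\sqrt b\,\Bigl(\frac c{\sqrt2}-\sqrt b\Bigr)>0.
\end{align*}

\item \emph{$v(\tau_0)\in H$.} Here $Q$ is real, $Q<c^2/4$ and $\psi<\pi/6$.
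Since $0\le\arg Z_2\le\pi$, it suffices to show that
$\arg Z_1+\arg Z_2>\pi/6$. If $Q\le0$, then $\arg Z_2\ge\pi/6$. If $s\le c/2$,
then $\arg Z_1\ge5\pi/24$. In the remaining case $\hat s:=2s/c>1$, and
\[
\arg Z_2\ge\arg\bigl(1+\hat s^2e^{i\pi/6}\bigr)
=\frac\pi6-\arg\bigl(\hat s^2+e^{i\pi/6}\bigr)
>\frac\pi6-\arg\bigl(\hat s+e^{5\pi i/12}\bigr)=\frac\pi6-\arg Z_1.
\]
\end{itemize}

\emph{Step 3: all of $\mathcal S_1$ is good.}
For each $\varepsilon>0$, the bad points with $h\le-\varepsilon$ form a compact
set, which is empty by Step~2. So all points with $h<0$ are good. Their images
contain the far part of the ray $\arg v=\pi/6$, and $m_1\in T_1$ there. By
Lemma~\ref{L:inf}, $m_1$ extends to all large $v\in\mathbb H$, with
\begin{equation}\label{plus}
m_1=+\sqrt{5/2}\;v^{3/2}\,(1+o(1)).
\end{equation}
As $\tau\to0$ in $\mathcal S_1$ we have $0<\arg v\le\pi/3+o(1)$, so
$-o(1)\le\arg m_1\le\pi/2+o(1)$. Hence the points of $\mathcal S_1$ near $0$
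are good. The whole bad set is now compact, and it is empty by Step~2.

\smallskip
\emph{Step 4: all of $\mathcal S_2$ is good.}
Every point of $\mathcal S_2$ has $h>0$. So if there is a bad point, then by
compactness there is one, $\tau_0$, with maximal $h$. Define $\psi$ as in
Step~2. The sector of good points is now $0<\arg(\tau-\tau_0)<\pi-\psi$, and
all nearby points above and to the right of $\tau_0$ are good. If $m_2$ blew
up, then \eqref{blow} would give $\Re m_2\to-c/6$ along the horizontal ray to
the right of $\tau_0$. But $\Re m_2\ge0$ on that ray by continuity. So
$m_2(\tau_0)=is$ for some $s\in\mathbb R$.

As in Step~2, $dm_2/d\tau$ is nonzero at $\tau_0$, and its argument lies in
$[-\pi/2,-\pi/2+\psi]$. By \eqref{m},
\[
Z:=\bigl(s-\tfrac{ic}2\bigr)(Q+s^2)\ne0,\qquad 0\le\arg Z\le\psi.
\]
Suppose that $v(\tau_0)\notin H$, so that $Z>0$. If $\Im Q\le0$, the two
factors have arguments in $(-\pi,0)$ and $[-\pi,0]$, which is impossible. If
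$\Im Q>0$, then \eqref{S2} gives
$\Im Z=s\Im Q-\frac c2(\Re Q+s^2)<0$, which is also impossible.

Suppose that $v(\tau_0)\in H$. Then $Q$ is real, and the condition on $Z$
forces $Q+s^2<0$, $s<0$ and $c/2\le|s|\tan\psi$. Since $s^2<-Q<f'$, this
contradicts Lemma~\ref{L:geo}(a).

\smallskip
\emph{Step 5: conclusion.}
The image of $\mathcal S_2$ contains the far part of the ray $\arg v=\pi/2$,
and $\Re m_2>0$ there. So Lemma~\ref{L:inf} gives
\begin{equation}\label{minus}
m_2=-\sqrt{5/2}\;v^{3/2}\,(1+o(1)).
\end{equation}
Both $m_1$ and $m_2$ solve \eqref{m} along $\tau(\Sigma)$, and both equal
$m(v(\tau))$ for $t\ll0$. They therefore agree on all of $\tau(\Sigma)$.
Letting $v\to\infty$ along $H$ contradicts \eqref{plus} and \eqref{minus}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:reg}]
We return to the original variables. The case $D_g>D_i/4$ was treated at the
start of this section. If $D_g=0$, the only zero of $f$ in $(0,1)$ is
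$\alpha=1/3$, and $f'(\alpha)<0$. So Lemma~\ref{L:loc}(i) completes the proof
of (i). Lemmas~\ref{L:loc} and~\ref{L:main} give (ii) and the equivalence in
(iii).

For the last assertion put $\delta=\sqrt k/4\in(0,1)$. Then
\begin{equation}\label{rho}
\rho+2+\frac1\rho=\frac{c^2}{f'(\beta)}\ge\frac{4f'(0)}{f'(\beta)}
=\frac{4\alpha}{(\beta-\alpha)(1-\beta)}
=\frac{12}\delta+\frac6{1-\delta}\ge18+12\sqrt2.
\end{equation}
Equality holds for $c=c^*$ and $\delta=2-\sqrt2$. Since $\rho>1$, its least
value is $32.94\ldots$, which lies strictly between $32$ and $33$.
\end{proof}

\section{Summary and future work}\label{S:sum}

\subsection{Summary of results}

The motility of isolated agents alone fixes the minimum invasion speed until
grouped agents are about $58\%$ more motile than isolated ones. Beyond this
point the slowest wave is pushed, and \eqref{P} determines its speed.

For example, \citet{li} simulate the case $\lambda=0.75$, $D_i=0.25$,
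$D_g=0.6$, where their bounds are approximately $0.866\le\hat c\le1.1$. For
$\mu=1.479\sqrt{\lambda D_i}$, condition \eqref{P} holds with $N=6$. For
$\mu=1.48\sqrt{\lambda D_i}$ it fails, since $w_3,\dots,w_6$ and $S_6$ are
positive. As $c=\mu+\lambda D_i/\mu$, we obtain $0.9331<\hat c<0.9335$.

Two sign changes of the diffusivity do not affect the minimum speed, but they
always leave a weak singularity in the profile at the density $\beta$. In the
main example of \cite{li}, where $D_g/D_i=1/5$ and $c=c^*$, formula \eqref{rho}
gives $\rho=17+12\sqrt2\approx33.97$. That wave has exactly $33$ continuous
derivatives. For fixed diffusivities, the number of derivatives grows like
$c^2/f'(\beta)$ as $c\to\infty$.

\subsection{Other kinetics, shocks and stability}

We have no closed form for $\kappa$, although \eqref{P} characterises it
exactly. Both proofs use that $f$ is a quartic. For the Allee kinetics of
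\cite{johnston} it is a quintic, and the sign pattern \eqref{sign} and the
phase plane of Section~\ref{SS:plane} would have to be examined afresh. We have
not treated discontinuous waves, for which see \cite{li21,berti26}, nor the
stability problem posed in \cite[Section~4.4]{li}.

\end{document}
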